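\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Area}{\mathrm{Area}}

\begin{document}

\title{Quasi-isometric Higman Embeddings via Small Cancellation and the Rope Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wagner's theorem bounding the Dehn function of a quasi-isometric Higman embedding in terms of the time needed to recognize a set of relators. The proof uses small cancellation over free products and amalgams of three groups, and constructs no $S$-machine. It also shows that two hypotheses of the theorem, including the existence of a Move machine, can be omitted. As a consequence, a group whose Word Problem has a superadditive non-deterministic time bound $f$ embeds quasi-isometrically into a finitely presented group with Dehn function at most $n^2+f(n)^2$.
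\end{abstract}

\maketitle

\section{Introduction}

By Higman's theorem \cite{Higman}, a finitely generated recursively presented group is a subgroup of a finitely presented one. The known ways of keeping the Dehn function of the larger group close to the complexity of the smaller one pass through $S$-machines and a long analysis of their van Kampen diagrams. The strongest general bounds of this kind are due to Wagner \cite{W}. Our purpose is to prove them by a shorter route, which also improves them.

\begin{theorem}\label{thm-time}
Let $G$ be a group with a finite generating set $X$, and let $f:\N\to[0,\infty)$ be superadditive. Suppose the words over $X^{\pm1}$ that are trivial in $G$ form the language of a multi-tape non-deterministic Turing machine with time function $\preceq f$. Then $G$ has a bi-Lipschitz embedding into a finitely presented group $H$ with $\delta_H(n)\preceq n^2+f(n)^2$.
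\end{theorem}

Under the same hypotheses, \cite[Theorem 1.1]{W} gives $n^4+f(n)^{2+\varepsilon}$. As in that paper, the statement is deduced from one about presentations. The mass condition appearing in it is recalled in Section~\ref{sec-mass}.

\begin{theorem}\label{thm-main}
Let $\gen{X\mid\mathcal R_1}$ and $\gen{X\mid\mathcal R_2}$ be presentations of a group $G$, where $X$ is finite and $1\notin\mathcal R_1\supseteq\mathcal R_2$. Let $f_1,f_2$ be non-decreasing functions on $[0,\infty)$ with $f_1(n)\geq n$ and $f_2(n)\geq1$ for $n\in\N$. Suppose:
\begin{enumerate}
\item $\mathcal R_1$ is recognized, with time function $\preceq f_1$, by an $S$-machine or by a multi-tape non-deterministic Turing machine.
\item $\gen{X\mid\mathcal R_2}$ satisfies the $(f_1(n)^2,n^2f_2(n))$-mass condition.
\end{enumerate}
Then $G$ has a bi-Lipschitz embedding into a finitely presented group $H$ with $\delta_H(n)\preceq n^2f_2(n)$.
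\end{theorem}

This is the main theorem of \cite{W} (Theorem 1.2 there) with two of its four hypotheses deleted. These are the lower bound on the lengths of relations and the existence of a Move machine satisfying a move condition. It therefore contains \cite[Theorem 1.3]{W} as well.

We use no lemma of \cite{W} and no emulation of Turing machines by $S$-machines. The outside tools are normal forms in amalgams, Greendlinger's lemma for free products, and the gluing theorem for CAT(0) groups.

\subsection{Background}

We write $g\preceq h$ if $g(n)\leq Ch(Cn)+Cn+C$ for some constant $C$. The area of a trivial word is the least number of conjugates of relators and their inverses whose product is freely equal to it. The Dehn function $\delta_H(n)$ is the largest area of a trivial word of length at most $n$. The time function of a machine assigns to $n$ the largest, over accepted inputs of length at most $n$, of the length of a shortest accepting computation.

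$S$-machines were introduced in \cite{SBR}. Birget, Ol'shanskii, Rips, and Sapir \cite{BORS} used them to obtain the bound $n^2f(n^2)^4$. Chornomaz and Wagner \cite{CW} lowered this to $n^2f(n^2)^{2+\varepsilon}$, and conjectured that $f(n)^{2+\varepsilon}$ is attainable whenever $f^2$ is superadditive. Theorem~\ref{thm-time} gives their bound, without the $\varepsilon$, under the stronger assumption that $f$ is superadditive. The proof in \cite{W} extends Wagner's embedding of free Burnside groups into groups with quadratic Dehn function \cite{WB}, which rests in turn on methods of Ol'shanskii \cite{O12,O18}.

Several ideas below are borrowed. The last step is Higman's rope trick; see \cite[Lemma IV.7.6]{LS} or \cite{FZ}. Writing many copies of a word in disjoint alphabets to force small cancellation is familiar from the hub relations of \cite{SBR,BORS}, and relators that collapse when a given word is trivial go back to Adian and Rabin \cite{Rabin}. Our inference rules on words are in the style of Smullyan \cite{Smullyan}, and we subdivide computations as Savitch does \cite{Savitch}. The relations read around a triangulated polygon in Section~\ref{sec-SK} are modelled on those of Dicks and Leary \cite{DL}. The count in Lemma~\ref{lem-area} uses the heavy children of Sleator and Tarjan \cite{ST}, and does the work that the mixture of \cite{O12} does in \cite{W}. For other bounds on Dehn functions of amalgams see \cite{BC,LW}, and for a separation condition similar to ours see \cite{CG}.

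\subsection{Mass conditions}\label{sec-mass}

A presentation satisfies the \emph{$(\rho_1,\rho_2)$-mass condition} if for every $C_1>0$ there is $C_2>0$ with the following property. Each trivial word of length $n$ is freely equal to a product of conjugates of relators $r_i^{\pm1}$ such that
$$\sum_i\rho_1(C_1|r_i|)\leq C_2\,\rho_2(C_2n).$$
In \cite{W} the sum runs over the cells of a van Kampen diagram. Such a diagram yields a product with one factor for each cell.

\subsection{Schemes}

Throughout, groups carry finite generating sets, word lengths $|\cdot|$ and word metrics $d$. We write $a\lesssim b$ or $a=O(b)$ if $a\leq Cb$ for a constant $C$ depending only on the fixed data. A point is \emph{$s$-close} to a set if its distance to the set is at most $s$, and always $s\geq1$. We put $\phi(n)=n^2f_2(n)$, and note that $\sum\phi(n_i)\leq\phi(\sum n_i)$.

A finitely generated subgroup $U$ of $\Gamma$ is \emph{separated} if it is undistorted and $d(x,y)\lesssim s$ whenever $x,y\in U$ are $s$-close to the same coset $gU\neq U$. This property is invariant under conjugation.

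A \emph{scheme} of $\Gamma$ consists of a finitely generated free group $D$ and an expression
$$\rho(w)=g_0\,\alpha_1(w)^{\pm1}g_1\cdots\alpha_n(w)^{\pm1}g_n$$
that is trivial in $\Gamma$ for every $w\in D$. Here the $g_i$ are fixed words. Each $\alpha_i$ is a homomorphism from $D$ to the free group on the generators of $\Gamma$, and its image in $\Gamma$ must lie in a free separated subgroup.

Suppose finitely many schemes and finitely many further relators are given. Assign the cost $1+|w|^2$ to the instance $\rho(w)$, and the cost $1$ to each further relator. The \emph{cost} of a trivial word is defined like its area, with these weights. We call $\Gamma$ \emph{$\phi$-schematic} if the choices can be made so that, for some $C$, every trivial word of length $n$ has cost at most $C\phi(Cn)$.

Theorem~\ref{thm-main} is the combination of two independent statements.

\begin{proposition}\label{prop-one}
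Under the hypotheses of Theorem~\ref{thm-main}, $G$ embeds isometrically into a $\phi$-schematic group.
\end{proposition}

\begin{proposition}\label{prop-two}
Every $\phi$-schematic group is an undistorted subgroup of a finitely presented group $H$ with $\delta_H\preceq\phi$.
\end{proposition}

The reason for this division is as follows. A diagram over a Higman embedding may contain many long parallel strips, and each strip may require a long relation of $G$. Move machines serve in \cite{W} to control such strips. In a scheme only boundedly many free subgroups occur, one after another. We arrange that a long thin strip follows just one of them, and then separation makes the strip cheap to fill.

\subsection{Outline of contents}

Section~\ref{sec-machines} fixes the model of computation, and Section~\ref{sec-aux} proves Proposition~\ref{prop-one}. Section~\ref{sec-trees} contains two general lemmas on amalgams. In Section~\ref{sec-SK} they are applied to an explicit finitely presented group $K$. Proposition~\ref{prop-two} and Theorem~\ref{thm-main} are proved in Section~\ref{sec-main}, and Theorem~\ref{thm-time} in Section~\ref{sec-time}.

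\section{Machines}\label{sec-machines}

\subsection{Turing machines}

We view a $k$-tape machine as a rewriting system over $\Sigma=\Sigma_0\sqcup Q$, where $Q$ is the set of states. The tape alphabet $\Sigma_0$ contains end markers $\triangleright,\triangleleft$ and a set $Z$ in bijection with $X^{\pm1}$. Words over $X^{\pm1}$ are entered as positive words over $Z$. Tuples of words are multiplied componentwise, and $|x|$ is the total length of a tuple $x$.

A \emph{window} is a $k$-tuple of positive words over $\Sigma$, each containing exactly one letter of $Q$. The machine has finitely many rules, each a pair $(l,l')$ of windows. A step replaces $xly$ by $xl'y$, where $x,y\in(\Sigma_0^*)^k$. The word $w$ is accepted if a computation leads from
$$\inp(w)=(\triangleright q_0w\triangleleft,\ \triangleright q_0\triangleleft,\ \dots,\ \triangleright q_0\triangleleft)$$
to a window $x\mathbf q y$, where $\mathbf q=(q_f,\dots,q_f)$ and $q_f$ is the accepting state.

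After adding a tape that serves as a clock, we may assume that $k\geq2$ and that every step lengthens the last component by one letter. A computation from $c$ to $c'$ then has at most $|c'|$ steps.

\begin{lemma}\label{lem-local}
There is a constant $C_0$ with the following property. If $c'$ is obtained from the window $c$ in at most $t$ steps, where $t\geq1$, then $c=xc_0y$ and $c'=xc_0'y$, where $x,y\in(\Sigma_0^*)^k$, $|c_0|\leq C_0t$, and $c_0'$ is obtained from the window $c_0$ in at most $t$ steps.
\end{lemma}

\begin{proof}
A step changes boundedly many letters next to each state letter. So only $O(t)$ letters of $c$ are ever touched.
\end{proof}

\subsection{$S$-machines}

An $S$-machine, as defined in \cite[Section 2.1]{W}, has finitely many states, rules and tapes. Each tape holds a reduced group word. A rule applies when the states are the prescribed ones and each tape word uses only a prescribed subalphabet. It changes the states and multiplies each tape word on both sides by fixed words. An input is accepted if the end state can be reached with all tapes empty.

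\begin{lemma}\label{lem-simulate}
The language of an $S$-machine is recognized by a multi-tape non-deterministic Turing machine that accepts $w$ in time $O(1+|w|+t)$ whenever the $S$-machine accepts $w$ in $t$ steps.
\end{lemma}

\begin{proof}
Store each tape word in two stacks whose tops are its two ends. When a letter is needed from an empty stack, use a scratch tape to share the contents of the other stack equally between the two. This takes time proportional to the difference of the heights, and reduces that difference to at most one. A push or pop changes the difference by one. So the total time spent on sharing is linear in $|w|+t$.

For each tape and each letter $y$, keep also a unary count of the occurrences of $y^{\pm1}$. One can then test in constant time whether a rule applies.
\end{proof}

From now on we may thus assume that the machine in Theorem~\ref{thm-main} is a Turing machine.

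\section{Auxiliary groups}\label{sec-aux}

\subsection{Codes}

Let $\Lambda$ be the free group on $\Sigma\sqcup\{\#\}$. For a tuple $\xi=(x_1,\dots,x_p)$ of elements of $F(\Sigma)$, put
$$\gen\xi=\#x_1\#\cdots\#x_p\#\in\Lambda,\qquad \|\xi\|=|\gen\xi|.$$
Distinct tuples give distinct elements, and $\gen\xi\neq\gen\eta^{-1}$ for all $\xi,\eta$. Let $\Lambda_1,\dots,\Lambda_m$ be copies of $\Lambda$. For a word $a$ in the generators of a group $\Gamma$, put
$$[\xi;a]=\prod_{j=1}^m\gen\xi_j\,a\,\gen\xi_j^{-1}\ \in\ \Phi=\Gamma*\Lambda_1*\dots*\Lambda_m .$$

\begin{lemma}\label{lem-code}
Let $\kappa$ be a positive integer, $m=100\kappa$, and $I$ a set of tuples. For $\xi\in I$, let $a_\xi,b_\xi$ be words of length at most $\kappa\|\xi\|$ in the generators of $\Gamma$, with $a_\xi\neq1$ in $\Gamma$. Let $\Gamma'$ be the quotient of $\Phi$ by the relators $r_\xi=[\xi;a_\xi]b_\xi^{-1}$. Then:
\begin{enumerate}[label=(\alph*)]
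\item Each of $\Gamma,\Lambda_1,\dots,\Lambda_m$ embeds isometrically in $\Gamma'$ and is separated there.
\item A word of length $n$ that is trivial in $\Gamma'$ is freely equal to a product of conjugates of relators $r_\xi^{\pm1}$ with $\sum\|\xi\|\lesssim n$ and of trivial words of $\Gamma$ of total length $O(n)$.
\item A nonempty product of words $[\xi;a]$, with $\xi\notin I$ and $a\neq1$ in $\Gamma$, is nontrivial in $\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Greendlinger's lemma for free products \cite[Theorem V.9.3]{LS} states the following. If a symmetrized set of relators satisfies $C'(\lambda)$ with $\lambda\leq1/6$, then the normal form of any nontrivial element of its normal closure contains a subword of some relator that has more than the fraction $1-3\lambda$ of that relator's syllables.

The relator $r_\xi$ has $3m$ or $3m+1$ syllables. Any five cyclically consecutive syllables of $r_\xi^{\pm1}$ include syllables from two different factors $\Lambda_j$. These determine $\xi$, the sign, and the position in the relator. So a piece has at most six syllables, counting partial ones at its ends, and $C'(3/m)$ holds.

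Therefore each nontrivial normal form in the kernel of $\Phi\to\Gamma'$ contains a \emph{run}: a string of consecutive syllables that form a cyclic subword of some $r_\xi^{\pm1}$ and omit at most $30$ of its syllables. This proves (c), since a run contains syllables $\gen\xi_j^{\pm1}$ with $\xi\in I$. It also shows that the factors embed.

Even after an end syllable is dropped, a run contains at least $2m-31$ syllables $\gen\xi_j^{\pm1}$, while the rest of the relator has length at most $31\kappa\|\xi\|$. Replacing the run by the inverse of the rest thus saves at least $m\|\xi\|$ letters. In particular, a geodesic word of $\Gamma'$ contains no run, even with an end syllable dropped.

(b) A nonempty trivial word can be shortened by a free reduction, by deleting a trivial subword over $\Gamma$, or, if neither is possible, by replacing a run. Let $\ell$ be the total length of the subwords spelling the $\Gamma$-syllables of the run. The last move uses $r_\xi$ once, together with trivial words of $\Gamma$ of total length at most $\ell+(m+1)\kappa\|\xi\|$. It saves at least $\ell+m\|\xi\|$ letters. Summing over the moves gives (b).

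(a) Let $U$ be a factor, and let $g$ be a geodesic word of $\Gamma'$ representing an element of $U$. Remove any $U$-syllables from the ends of $g$. If a nonempty word $h$ remains, it represents some $u\in U$. Then $u^{-1}h$ contains a run, so $h$ contains one with at most an end syllable dropped. This is impossible. Hence $g$ is a word over $U$, and $U$ is isometrically embedded.

Now let $x,y\in U$ be $s$-close to $gU\neq U$. Then $u\,g_1u'g_2=1$, where $u=x^{-1}y$, $u'\in U$, and $g_1,g_2$ are geodesic words of length at most $s$ that do not represent elements of $U$. Absorb any $U$-syllables at the ends of $g_1,g_2$ into $u,u'$. This changes $|u|$ by at most $2s$. We have $\bigl||u|-|u'|\bigr|\leq2s$, so we are done if $u$ or $u'$ is trivial. Otherwise $ug_1u'g_2$ is a normal form, and it contains a run. The run lies in neither $g_1$ nor $g_2$, so it includes $u$ or $u'$, and that syllable has length at most $\kappa\|\xi\|$. The run also includes a syllable $\gen\xi_j^{\pm1}$ of $g_1$ or $g_2$, so $\|\xi\|\leq s$. Thus $|u|\lesssim s$.
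\end{proof}

\subsection{The group $G_1$}

We may assume $G\neq1$. Fix $z\in X$ that is nontrivial in $G$, take $m=100$, and write $[\xi]=[\xi;z]$.

Tuples with $k$ or $2k$ entries are called \emph{statements}. The \emph{true} statements are the elements of $(\Sigma_0^*)^k$ and the pairs $(c,c')$ of windows such that some computation leads from $c$ to $c'$. For $w\in F(Z)$, let $\bar w$ be the corresponding word over $X^{\pm1}$.

Apply Lemma~\ref{lem-code} to $\Gamma=G$, with $\kappa=1$ and the relations
$$[w]=\bar w\quad(w\in F(Z)),\qquad\qquad [\eta]=1\quad(\eta\text{ a true statement}).$$
Call the resulting group $G_1$. By part (c) of the lemma,
\begin{equation}\label{eq-truth}
[\eta_1]\cdots[\eta_p]=1\text{ in }G_1\quad\Longleftrightarrow\quad\text{the statements }\eta_1,\dots,\eta_p\text{ are all true.}
\end{equation}

\subsection{The group $G_2$}

Put $\kappa=900$, $\mu=100\kappa$ and $\beta=8\mu^2$. Consider the following four kinds of tuples $\xi$. Each has a \emph{premise} $a_\xi$ and a \emph{conclusion} $b_\xi$, which are words in the generators of $G_1$.
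$$\begin{array}{llll}
 &\xi&a_\xi&b_\xi\\[3pt]
\text{(P)}&(x_1,\dots,x_\beta)&[x_1]\cdots[x_\beta]&[x_1\cdots x_\beta]\\[2pt]
\text{(C)}&(x,c,c',y)&[x]\,[c,c']\,[y]&[xcy,xc'y]\\[2pt]
\text{(T)}&(c_0,\dots,c_\beta)&[c_0,c_1]\cdots[c_{\beta-1},c_\beta]\quad&[c_0,c_\beta]\\[2pt]
\text{(A)}&(w,x,y)&[\inp(w),x\mathbf qy]&[w]
\end{array}$$
In (P), (C) and (T) the variables range over $F(\Sigma)^k$. In (A) we take $w\in F(Z)$ and $x,y\in F(\Sigma_0)^k$. The four kinds have different numbers of entries.

If $a_\xi=1$ in $G_1$, then $b_\xi=1$ in $G_1$. For the first three kinds this is immediate from \eqref{eq-truth}. For (A), a true premise means that $w$ is positive and accepted, so $[w]=\bar w=1$.

The numbers $\|\eta\|$ for the codes $[\eta]$ in a premise sum to at most $3\|\xi\|$, and the same bound holds for the conclusion. Since $[\eta]$ has length at most $300\|\eta\|$, both $a_\xi$ and $b_\xi$ have length at most $\kappa\|\xi\|$. This bound does not involve $\beta$, which is why $\beta$ could be chosen after $\mu$.

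Apply Lemma~\ref{lem-code} to $\Gamma=G_1$, with $\mu$ new copies of $\Lambda$ and with $I$ the set of those $\xi$ for which $a_\xi\neq1$ in $G_1$. Call the resulting group $G_2$, and denote the codes at this level by $[\xi;a]'$. Then
\begin{equation}\label{eq-clause}
[\xi;a_\xi]'=b_\xi\quad\text{in }G_2\text{, for \emph{every} }\xi\text{ of the four kinds.}
\end{equation}
Indeed, this is a defining relation if $\xi\in I$, and otherwise both sides are trivial. We also have
\begin{equation}\label{eq-mult}
[u][v]=[uv]\qquad(u,v\in F(Z)).
\end{equation}

The inclusions $G\leq G_1\leq G_2$ are isometric, and the new copies of $\Lambda$ are separated in $G_2$. So is each old copy $\Lambda_j$: for a coset $g\Lambda_j$ with $g\in G_1$ use separation in $G_1$, and for $g\notin G_1$ use the separation of $G_1$ in $G_2$.

It follows that \eqref{eq-clause} and \eqref{eq-mult} are five schemes of $G_2$. In each case $D$ is the free product of the free groups over which the entries range. Each occurrence of an entry is the projection to one free factor of $D$, followed by the inclusion into a copy of $\Lambda$.

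\subsection{Costs}

We measure cost using these five schemes and finitely many further relators, namely the base cases of the inductions in the next proof.

\begin{lemma}\label{lem-cost}\
\begin{enumerate}[label=(\alph*)]
\item For $w\in F(Z)$, the word $[w]\bar w^{-1}$ has cost $O(1+|w|^2)$.
\item For a true statement $\eta$, the word $[\eta]$ has cost $O(\|\eta\|^2)$.
\item If a nonempty word $w$ is accepted in $t$ steps, then $\bar w$ has cost $O((|w|+t)^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Halve $w$ repeatedly, using \eqref{eq-mult}. The costs of the successive levels form a geometric series.

(b) Deleting the $\mu$ copies of $a_\xi$ from $[\xi;a_\xi]'$ leaves a freely trivial word. So if $a_\xi$ is trivial, then
\begin{equation}\label{eq-infer}
\cost(b_\xi)\leq\mu\,\cost(a_\xi)+O(\|\xi\|^2).
\end{equation}

Let $\chi_1(n)$ be the largest cost of $[x]$ for $x\in(\Sigma_0^*)^k$ with $|x|\leq n$. For $n\geq\beta$, cut $x$ into $\beta$ factors and use (P) to get
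$$\chi_1(n)\leq\mu\beta\,\chi_1(\lceil n/\beta\rceil)+O(n^2).$$
Since $\lceil n/\beta\rceil\leq2n/\beta$ and $4\mu/\beta\leq1/2$, induction gives $\chi_1(n)\lesssim n^2$.

Let $\chi_2(t)$ be the largest cost of $[c,c']$, where $|c|\leq C_0t$ and $c'$ is obtained from $c$ in at most $t$ steps. By Lemma~\ref{lem-local}, (C) and the bound on $\chi_1$, \emph{every} computation of at most $t$ steps from $c$ to $c'$ satisfies
\begin{equation}\label{eq-window}
\cost([c,c'])\leq\mu\,\chi_2(t)+O((|c|+t)^2).
\end{equation}
For $t\geq\beta$, cut a computation counted by $\chi_2(t)$ into $\beta$ parts of at most $\lceil t/\beta\rceil$ steps. All its windows have length $O(t)$, so (T) and \eqref{eq-window} give
$$\chi_2(t)\leq\mu^2\beta\,\chi_2(\lceil t/\beta\rceil)+O(t^2).$$
As $4\mu^2/\beta=1/2$, we obtain $\chi_2(t)\lesssim t^2$. Now (b) follows from \eqref{eq-window}, because the clock allows us to take $t=|c'|$.

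(c) The last window of the computation has length $O(|w|+t)$. Apply (b), then \eqref{eq-infer} for (A), then (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-one}]
We show that $G_2$ is $\phi$-schematic. By hypothesis (1) and Lemma~\ref{lem-cost}(c), there is $C_1$ such that each $r\in\mathcal R_2$ has cost $O(f_1(C_1|r|)^2)$. By the mass condition, a trivial word of $G$ of length $n$ therefore has cost at most $C\phi(Cn)$.

Each defining relator $r_\xi$ used to build $G_1$ or $G_2$ has cost $O(\|\xi\|^2)$, by Lemma~\ref{lem-cost} or by \eqref{eq-clause}. Apply Lemma~\ref{lem-code}(b) twice to a trivial word of $G_2$ of length $n$. At a cost of $O(n^2)$, this reduces it to trivial words of $G$ of total length $O(n)$. The superadditivity of $\phi$ finishes the proof.
\end{proof}

\section{Amalgams and their trees}\label{sec-trees}

Let $\Gamma=\Gamma_0*_{C_1}\Gamma_1*\dots*_{C_n}\Gamma_n$ be an amalgam of finitely generated groups over finitely generated subgroups. We generate $\Gamma$ by the generators of the $\Gamma_i$, which are taken to include those of the adjacent edge groups.

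The vertices and edges of the Bass--Serre tree are the cosets $x\Gamma_i$ and $xC_i$, and we regard them as subsets of $\Gamma$. Each $x\in\Gamma$ determines a path $\sigma(x)=(x\Gamma_0,\dots,x\Gamma_n)$ in the tree. A path in the Cayley graph determines a walk in the tree: before reading a generator of $\Gamma_i$ at the point $x$, move along $\sigma(x)$ to $x\Gamma_i$. Consequently, \emph{a path from a point of a vertex $v$ to a point of a vertex $v'$ meets, in order, all vertices and edges of the geodesic $[v,v']$}. We use this fact freely.

\subsection{Transverse subgroups}

Fix a subgroup $E$ of $C_1\cap\dots\cap C_n$. Two subgroups $U,U'$ containing $E$ are \emph{transverse} if $d(u,E)\lesssim d(u,U')$ for $u\in U$. This relation is symmetric and implies $U\cap U'=E$.

Let $I\subseteq\{0,\dots,n\}$ contain $0$ and $n$ but no two consecutive integers. For $i\in I$, let $M_i$ be a finitely generated undistorted subgroup of $\Gamma$ with $E\leq M_i\leq\Gamma_i$. Assume:
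\begin{itemize}
\item For $i\in I$, the group $M_i$ is transverse to each edge group adjacent to $\Gamma_i$.
\item For $i\notin I$, the groups $C_i$ and $C_{i+1}$ are transverse.
\end{itemize}
Let $M=\gen{M_i:i\in I}$, and let $\T_M$ be the subtree $\bigcup_{x\in M}\sigma(x)$. A vertex $x\Gamma_i$ of $\T_M$ is \emph{principal} if $i\in I$, and is a \emph{joint} otherwise.

\begin{lemma}\label{lem-gate}\
\begin{enumerate}[label=(\alph*)]
\item $M$ is the amalgam of the $M_i$ over $E$, and is undistorted. It meets each principal vertex in a coset of some $M_i$, and each joint and each edge of $\T_M$ in a coset of $E$.
\item If $x\in M$ and $Y$ is a vertex or edge of $\T_M$, then $d(x,M\cap Y)\lesssim d(x,Y)$.
\item Let $g\notin M$. There are a vertex $u$ of $\T_M$ and a set $Y\subseteq u$ disjoint from $M$, which is either an edge at $u$ or $gM\cap u$, such that
$$d(x,M\cap u)+d(x,Y)\lesssim d(x,gM)\qquad\text{for all }x\in M.$$
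The implied constant does not depend on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $M_i=E$ for $i\notin I$. Every $M_i$ meets the adjacent edge groups exactly in $E$, so reduced words of the amalgam $M_0*_E\dots*_EM_n$ remain reduced in $\Gamma$. Hence this amalgam is $M$ and its Bass--Serre tree is $\T_M$. This gives the stated intersections. In particular, $\T_M$ has exactly two edges $e,e'$ at a joint $v$. By transversality, $e\cap e'=M\cap v$ and
\begin{equation}\label{eq-joint}
d(p,M\cap v)\lesssim d(p,p')\qquad(p\in e,\ p'\in e').
\end{equation}

Let $h\in M$, and let $v_1,\dots,v_q$ be the joints on $[\Gamma_0,h\Gamma_0]$. A shortest path from $1$ to $h$ meets the edges entering and leaving these joints at successive points $p_1,p_1',\dots,p_q,p_q'$. Choose $h_j\in M\cap v_j$ with $d(p_j,h_j)\lesssim d(p_j,p_j')$, and put $h_0=1$ and $h_{q+1}=h$. Then $\sum d(h_j,h_{j+1})\lesssim|h|$. Consecutive points $h_j$ lie in a common coset of some $M_i$, and the $M_i$ are undistorted. So $M$ is undistorted.

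(b) First let $Y$ be an edge. Consider the geodesic in $\T_M$ that starts at $x\Gamma_0$ and has last edge $Y$, and let $v$ be the vertex preceding $Y$. A shortest path from $x$ to $Y$ meets every edge of this geodesic. If $v$ is a joint, the claim follows from \eqref{eq-joint}.

If $v$ is principal, then either $v=x\Gamma_0$ or $v$ is preceded by a joint. In the second case apply what was just proved to the edge entering $v$. Either way we find $x_1\in M\cap v$ with $d(x,x_1)\lesssim d(x,Y)$. The transversality at $v$ then gives $d(x_1,M\cap Y)\lesssim d(x_1,Y)$, as required.

If $Y$ is a vertex not containing $x$, a shortest path from $x$ to $Y$ meets an edge of $\T_M$ at $Y$, and we apply the previous case.

(c) If $\T_M$ and $g\T_M$ are disjoint, let $u$ be the vertex of $\T_M$ nearest to $g\T_M$, and let $Y$ be the edge leading from $u$ towards $g\T_M$. Every path from $M$ to $gM$ meets $Y$, and (b) applies to $u$.

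Otherwise let $\J=\T_M\cap g\T_M$. It cannot contain both edges at a joint, since their intersection would then lie in both $M$ and $gM$. So $\J$ is a star centred at a principal vertex, a single joint, or an edge between two joints. In each case $\J$ has a vertex $u$ such that $M\cap v\subseteq M\cap u$ and $gM\cap v\subseteq gM\cap u$ for all vertices $v$ of $\J$. Every path from $M$ to $gM$ meets a vertex of $\J$. Apply (b) to $M$ and to $gM$, and take $Y=gM\cap u$.
\end{proof}

\subsection{Upper bound on area}

Now let $\Gamma=\Gamma_0*_{C_1}\Gamma_1*_{C_2}\Gamma_2$, and suppose that $C_1$ and $C_2$ are undistorted in $\Gamma$. Then so are the $\Gamma_i$. Indeed, given a path between two points of a vertex, we may replace each of its excursions from that vertex by a shortest path in the edge through which it leaves. The vertices $x\Gamma_0$ and $x\Gamma_2$ are called \emph{outer}.

Suppose that certain paths in the edges are designated as \emph{segments}, and that each segment has a \emph{period}, which is a positive integer. We require that constant paths be segments of period $1$, and that the length of a segment be $\lesssim$ the distance between its ends. Two paths \emph{$t$-fellow travel} if they can be traversed simultaneously and monotonically while staying within distance $t$.

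\begin{lemma}\label{lem-area}
Fix a presentation of $\Gamma$ on its generating set. Suppose:
\begin{enumerate}[label=(A\arabic*)]
\item A trivial word of length $n$ in the generators of one $\Gamma_i$ has area at most $C\phi(Cn)$.
\item Two segments in a common vertex, with periods at most $t$ and with $t$-close corresponding ends, $O(t)$-fellow travel.
\item If $e\neq e'$ are edges at an outer vertex and $x,y\in e$ are $s$-close to $e'$, then $x,y$ are $O(s)$-close to the ends of a segment in $e$ of period $O(s)$.
\end{enumerate}
Then, for some $C'$, every trivial word of length $n$ has area at most $C'\phi(C'n)$.
\end{lemma}

\begin{proof}
Call a path in an edge \emph{$t$-tame} if it consists of a segment of period at most $t$, preceded and followed by paths of length at most $t$.

A trivial word of length $n$ gives a closed walk in the tree, based at $\Gamma_0$. It has $O(n)$ \emph{steps}, where a step is a letter or the crossing of an edge. An \emph{excursion} $P$ is a part of the walk that starts by crossing an edge $e_P$ away from $\Gamma_0$, into a vertex $v_P$, and ends when it first crosses back. Let $N(P)$ be its number of steps. We also count the whole walk as an excursion, the \emph{root}, with vertex $\Gamma_0$ and two extra steps. Under inclusion, the excursions form a rooted tree. Let $P^*$ be a child of $P$ with the most steps, and put
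$$s(P)=N(P)-N(P^*)\geq2,$$
where $s(P)=N(P)$ if $P$ has no children. Summing over the children $P'$ of $P$, we have $N(P)^2-\sum N(P')^2\geq N(P)s(P)$. These inequalities telescope to give
\begin{equation}\label{eq-heavy}
\sum_PN(P)s(P)\lesssim n^2.
\end{equation}

Join the ends of $P$ by a $t(P)$-tame path $\gamma_P$ in $e_P$, with $t(P)$ as small as possible. For the root, take the constant path. As the edge groups are undistorted, both $t(P)$ and the length of $\gamma_P$ are $O(N(P))$. Replace each child $P'$ in $P$ by $\gamma_{P'}$, and close up the result with $\gamma_P$. This gives a loop $\lambda_P$ in $v_P$. The area of the original word is at most $\sum_P\Area(\lambda_P)$.

Suppose $P$ has children, and put $\tau(P)=s(P)+t(P)+t(P^*)\lesssim N(P)$. The loop $\lambda_P$ consists of $\gamma_P$, $\gamma_{P^*}$, and two paths of length $O(s(P))$. By (A2), $\gamma_P$ and $\gamma_{P^*}$ fellow travel at distance $O(\tau(P))$. Since $v_P$ is undistorted, we can cut $\lambda_P$ into $O(N(P)/\tau(P))$ loops in $v_P$ of length $O(\tau(P))$. So by (A1),
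$$\Area(\lambda_P)\lesssim N(P)\,\tau(P)\,f_2(O(n)).$$
If $P$ has no children, then this holds with $\tau(P)=s(P)$, directly by (A1). It remains to compare $\sum N(P)\tau(P)$ with \eqref{eq-heavy}.

If $v_P$ is outer, then $t(P)\lesssim s(P)$ and $t(P^*)\lesssim s(P)$. This follows from (A3) applied to $e_P$ and $e_{P^*}$. The exceptions are the root and the childless excursions, for which the two ends in question are $s(P)$-close to each other. Thus $\tau(P)\lesssim s(P)$.

If $v_P$ is not outer, then the parent $R$ of $P$ and the children of $P$ have outer vertices. So $t(P^*)\lesssim s(P^*)$. Also $t(P)\lesssim s(R)$: this was just shown if $P=R^*$, and otherwise $t(P)\lesssim N(P)\leq s(R)$. Finally,
$$\sum_{P\text{ a child of }R}N(P)s(R)\leq N(R)s(R),\qquad N(P)s(P^*)\leq N(P^*)s(P^*)+N(P)s(P).$$
Hence $\sum N(P)\tau(P)\lesssim\sum N(P)s(P)\lesssim n^2$.
\end{proof}

\section{The groups $S$ and $K$}\label{sec-SK}

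\subsection{The group $S$}

Fix a finitely generated free group $D$ and an integer $r\geq1$. For a symbol $c$, let $D_c=\{c(w):w\in D\}$ be a copy of $D$. For $0\leq i\leq r$ and $1\leq j\leq r$, define
\begin{align*}
B_i&=D_{b_i}*D_{b_i'},& W_i&=B_i\times D_{c_i},& p_i(w)&=b_i(w)c_i(w),\quad p_i'(w)=b_i'(w)c_i(w),\\
&&\Delta_j&=D_{p_{j-1}'}\times D_{p_j},& a_j(w)&=p_{j-1}'(w)p_j(w).
\end{align*}
Put $a_0=p_0$ and $a_{r+1}=p_r'$. Amalgamating along the subgroups with the same names, we obtain
$$S=W_0*_{D_{p_0'}}\Delta_1*_{D_{p_1}}W_1*\dots*\Delta_r*_{D_{p_r}}W_r .$$
We call this the \emph{coarse} splitting. The \emph{fine} splitting is obtained by cutting each $W_i$ along $D_{c_i}$ into the halves $D_{b_i}\times D_{c_i}$ and $D_{b_i'}\times D_{c_i}$; see Figure~\ref{fig-S}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,font=\small]
\draw (0,0)--(9,0);
\draw (1.5,1.5)--(7.5,1.5);
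\foreach \x in {0,1,2}{
 \draw (3*\x,0)--(3*\x+1.5,1.5)--(3*\x+3,0);
 \draw[dashed] (3*\x+1.5,0)--(3*\x+1.5,1.5);
 \node[below] at (3*\x+0.75,0) {$b_{\x}$};
 \node[below] at (3*\x+2.25,0) {$b'_{\x}$};
 \node[right] at (3*\x+1.5,0.4) {$c_{\x}$};}
\node at (0.5,0.95) {$a_0$};
\node[above] at (3,1.5) {$a_1$};
\node[above] at (6,1.5) {$a_2$};
\node at (8.5,0.95) {$a_3$};
\node at (2.5,0.9) {$p_0'$};
\node at (3.5,0.9) {$p_1$};
\node at (5.5,0.9) {$p_1'$};
\node at (6.5,0.9) {$p_2$};
\end{tikzpicture}
\caption{The group $S$ for $r=2$. Each small triangle is a copy of $D\times D$.}
\label{fig-S}
\end{figure}

Let $A=\gen{D_{a_0},\dots,D_{a_{r+1}}}$, $B=\gen{B_0,\dots,B_r}$ and $E=A\cap B$. For $w\in D$ and $\epsilon_i=(-1)^i$, put
\begin{equation}\label{eq-e}
e(w)=\prod_{j=0}^{r+1}a_j(w)^{\epsilon_j}=\prod_{i=0}^rp_i(w)^{\epsilon_i}p_i'(w)^{-\epsilon_i}=\prod_{i=0}^rb_i(w)^{\epsilon_i}b_i'(w)^{-\epsilon_i}\in E.
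\end{equation}

The cosets of $A$ and of $B$ are called \emph{lines}, of type $A$ or $B$. The cosets of the $D_{a_j}$ and of the $B_i$ are called \emph{blocks}. A \emph{segment} is a geodesic in the Cayley tree of a block. In a coset of $D_{a_j}$, its \emph{period} is the least $t\geq1$ such that its label is a subword of a power of a word of length at most $t$. In a coset of $B_i$, the period is $1$ by convention.

We use the gluing theorem \cite[Theorem II.11.18]{BH}. Suppose two groups act properly and cocompactly on CAT(0) spaces, and a common subgroup does so on a CAT(0) space that embeds equivariantly and isometrically into both. Then the amalgam acts properly and cocompactly on a CAT(0) space, in which the given spaces are convex.

Let $W_i$ act on a product of two trees with edges of length $1$, and $\Delta_j$ on a product of two trees with edges of length $\sqrt2$. Each edge group of the coarse splitting then acts on a convex tree with edges of length $\sqrt2$ on both sides. So $S$ is a CAT(0) group. In particular it is finitely presented with at most quadratic Dehn function \cite[III.$\Gamma$.1.6]{BH}, and the $W_i$ and $\Delta_j$ are undistorted. Segments stay uniformly close to geodesics of the space, so the convexity of the metric gives:
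\begin{equation}\label{eq-travel}
\text{Two segments in $S$ with $t$-close corresponding ends $O(t)$-fellow travel.}
\end{equation}

Each vertex group of either splitting has three \emph{sides}. Those of $W_i$ are $B_i$, $D_{p_i}$ and $D_{p_i'}$. Those of a copy of $D\times D$ are the two factors and the diagonal.

\begin{lemma}\label{lem-sides}
Let $Y,Y'$ be cosets of two different sides of a vertex group, lying in the same vertex. If $x,y\in Y$ and $x',y'\in Y'$, then $d(x,y)\lesssim d(x,x')+d(y,y')$.
\end{lemma}

\begin{proof}
By the triangle inequality, the claim is symmetric in $Y$ and $Y'$. So it suffices to retract the vertex group onto one of the two sides while killing the other. In $D\times D$, use a projection to a factor. In $W_i$, the projection to $D_{c_i}$ kills $B_i$ and is an isomorphism on $D_{p_i}$ and on $D_{p_i'}$. The projection to $D_{b_i}$ kills $D_{p_i'}$ and is an isomorphism on $D_{p_i}$.
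\end{proof}

In particular, different sides are transverse over the trivial subgroup. So Lemma~\ref{lem-gate} applies, over the trivial subgroup, in two ways:
\begin{itemize}
\item To $B$ in the coarse splitting, where the joints have type $\Delta_j$.
\item To $A$ in the fine splitting, where the principal vertices are those of type $\Delta_j$ and those of the first and last types.
\end{itemize}
Thus $A$ and $B$ are the free products of the $D_{a_j}$ and of the $B_i$, respectively, and both are undistorted.

\subsection{Pairs of lines}

\begin{lemma}\label{lem-lines}
Let $\ell\neq\ell'$ be lines, and let $x,y\in\ell$ be $s$-close to $\ell'$.
\begin{enumerate}[label=(\alph*)]
\item If the lines have the same type, then $x,y$ are $O(s)$-close to the ends of a segment in $\ell$ of period $O(s)$.
\item If they have different types, and either $\ell\cap\ell'=\emptyset$ or $x,y$ lie in one block of $\ell$, then $d(x,y)\lesssim s$.
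\item If they have different types and $\ell\cap\ell'\neq\emptyset$, then $d(x,\ell\cap\ell')\lesssim s$.
\end{enumerate}
Moreover, $E$ is generated by the elements $e(w)$, $w\in D$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem-gate}(c), $x$ and $y$ are $O(s)$-close to $\ell\cap u$ and to a set $Y\subseteq u$. If $u$ is a joint, then $\ell\cap u$ is a point, and we use a constant segment. Otherwise $\ell\cap u$ is a block, which settles type $B$.

For type $A$, translate so that $u=D\times D$ and $\ell\cap u$ is the diagonal. If $Y$ is an edge, then $d(x,y)\lesssim s$ by Lemma~\ref{lem-sides}. Otherwise $Y$ is the coset of the diagonal through some point $(c,1)$ with $c\neq1$. If $(h,h)$ is $O(s)$-close to $Y$, then $|h^{-1}ch|\lesssim s$. So $h$ is $O(s)$-close to the axis of $c$ in the Cayley tree of $D$, and $c$ has translation length $O(s)$. The required segment lies on this axis.

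For the rest of the proof we use the coarse tree. Let $\T_\ell=\bigcup_{z\in\ell}\sigma(z)$. Coarse edges are fine edges, so Lemma~\ref{lem-gate}(b) holds in the coarse tree for both types of line. Call the vertices of type $W_0$ or $W_r$ \emph{ends}, and the others \emph{inner}.

Let $\ell,\ell'$ have different types, and put $\J=\T_\ell\cap\T_{\ell'}$. At an end $v$ of $\J$, the blocks $\ell\cap v$ and $\ell'\cap v$ meet in exactly one point, because $W_0=B_0\rtimes D_{a_0}$ and $W_r=B_r\rtimes D_{a_{r+1}}$. At an inner vertex $v$ of $\J$, one of the two lines meets $v$ in a single point $z_v$, and the edges of $\J$ at $v$ belong to $\sigma(z_v)$. Thus inner vertices have valence at most two in $\J$, and the types change monotonically along a geodesic of $\J$ until it reaches an end.

(b) and (c). Suppose first that $x,y$ lie in one block $\ell\cap u$. If $u\notin\T_{\ell'}$, they are $s$-close to the edge leading from $u$ towards $\T_{\ell'}$. If $u\in\T_{\ell'}$, they are $O(s)$-close to $\ell'\cap u$, which is a point or a coset of another side. In both cases Lemma~\ref{lem-sides} gives $d(x,y)\lesssim s$.

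If $\J=\emptyset$, let $u$ be the vertex of $\T_\ell$ nearest to $\T_{\ell'}$. Then $x,y$ are $O(s)$-close to an edge at $u$ and to the point or block $\ell\cap u$. Again $d(x,y)\lesssim s$.

Suppose now that $\J\neq\emptyset$. Then $x$ is $s$-close to some vertex of $\J$. Whenever $x$ is $O(s)$-close to a vertex $v$ of $\J$, it is $O(s)$-close to both $\ell\cap v$ and $\ell'\cap v$, by Lemma~\ref{lem-gate}(b). If $v$ is inner, then $x$ is therefore $O(s)$-close to $z_v$, and hence to the neighbours of $v$ in $\J$. We apply this observation at most $2r$ times.

If $\ell\cap\ell'=\emptyset$, then $\J$ contains no end, so it is a path with fewer than $2r$ vertices. Then $x$ and $y$ are both $O(s)$-close to $z_v$ for any fixed vertex $v$ of $\J$. This completes (b).

If $\ell\cap\ell'\neq\emptyset$, then $\J$ contains an end, and $x$ is $O(s)$-close to an end $v$ of $\J$. By Lemma~\ref{lem-sides}, $x$ is $O(s)$-close to the common point of $\ell\cap v$ and $\ell'\cap v$. This proves (c).

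Finally take $\ell=A$ and $\ell'=B$. Each end of $\J$ contains exactly one element of $E$. For $z\in E$, the geodesic $[W_0,zW_0]$ lies in $\J$, so it is a concatenation of monotone paths of length $2r$ between ends. Translating by $E$ and reversing paths, it suffices to show that $z=e(w)$ for some $w$ whenever $z\in E$ and $[W_0,zW_r]$ is such a path. Its first edge lies in $\T_A$, so it is $a_0(w)D_{p_0'}$ for some $w\in D$. The geodesic
$$W_0,\quad a_0(w)\Delta_1,\quad a_0(w)a_1(w)^{-1}W_1,\quad a_0(w)a_1(w)^{-1}\Delta_2,\quad\dots,\quad e(w)W_r$$
also lies in $\J$ and has the same first edge. Inner vertices have valence at most two in $\J$, so the two paths coincide. Hence $z=e(w)$.
\end{proof}

\subsection{The group $K$}

Take three copies of $S$, marked by superscripts, and put
$$K=S^1*_BS^2*_AS^3,\qquad L=\gen{A^1,B^3}\leq K.$$
The three copies of $E$ are identified in $K$. The segments in cosets of $A^1$ and $B^3$ are called \emph{outer segments}.

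\begin{lemma}\label{lem-K}\
\begin{enumerate}[label=(\alph*)]
\item $K$ is finitely presented, and $\delta_K(n)\preceq n^2$.
\item $L=A^1*_EB^3$, and $L$ is undistorted in $K$.
\item If $x,y\in L$ are $s$-close to a coset $gL\neq L$, then they are $O(s)$-close to the ends of an outer segment in $L$ of period $O(s)$.
\item Two outer segments with $t$-close corresponding ends $O(t)$-fellow travel. If both lie in $L$, then either both have length $O(t)$, or they coincide after initial and final parts of length $O(t)$ are removed.
\end{enumerate}
\end{lemma}

\begin{proof}
Identifying the three copies retracts $K$ onto each $S^i$. So the $S^i$, and with them the edge groups, are undistorted.

(a) Apply Lemma~\ref{lem-area} with $f_2=1$. Condition (A1) holds because $S$ is CAT(0), (A2) is \eqref{eq-travel}, and (A3) is Lemma~\ref{lem-lines}(a).

(b) By Lemma~\ref{lem-lines}(c), $A$ and $B$ are transverse over $E$. So Lemma~\ref{lem-gate} applies to $L$, with joints of type $S^2$.

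(c) Take $u$ and $Y$ from Lemma~\ref{lem-gate}(c). If $u$ is principal, then $L\cap u$ and $Y$ are disjoint lines in the copy $u$ of $S$. The claim then follows from Lemma~\ref{lem-lines}(a) or (b), according to their types.

If $u$ is a joint, then $E'=L\cap u$ is a coset of $E$, and $Y$ is a line or another coset of $E$. In the latter case, one of the two lines through $Y$ misses $E'$. So we may assume that $Y$ is a line missing $E'$. Let $\ell$ be the line through $E'$ of the same type as $Y$, and let $\ell'$ be the other line through $E'$. By Lemma~\ref{lem-lines}(a), $x$ and $y$ are $O(s)$-close to one block of $\ell$. They are also $O(s)$-close to $\ell'$, so $d(x,y)\lesssim s$ by Lemma~\ref{lem-lines}(b). A constant segment suffices.

(d) Each outer segment lies in a line of an outer vertex. If the two vertices differ, then the ends of each segment are $t$-close to an edge at its own vertex. This edge is a line of the other type, so both segments have length $O(t)$ by Lemma~\ref{lem-lines}(b).

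If the vertex is the same, say $v$, then \eqref{eq-travel} applies. If moreover both segments lie in $L$, then they are geodesics with $O(t)$-close ends in the Cayley tree of the line $L\cap v$. This gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

In view of Proposition~\ref{prop-one}, it remains to prove Proposition~\ref{prop-two}. Let $\Gamma$ be $\phi$-schematic.

\subsection{Reduction to one scheme}

In the notation of the definition, put $h_i=g_0\cdots g_{i-1}$. Then $\rho(w)$ is freely equal to
$$\Bigl(\prod_i\bigl(h_i\alpha_i(w)h_i^{-1}\bigr)^{\pm1}\Bigr)\rho(1).$$
After adding $\rho(1)$ to the finite set of relators, we may therefore assume that all the $g_i$ are empty.

Next, let $D$ be the free product of the free groups of the various schemes, and multiply the schemes together, composing each with the projection to its own factor. Inserting trivial homomorphisms makes the signs alternate. These changes increase costs by at most a constant factor. So we may assume that there is a single scheme
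$$\rho(w)=\prod_{j=0}^{r+1}\alpha_j(w)^{\epsilon_j},\qquad r\geq1.$$

\subsection{The embedding}

Build $K$ and $L$ from this $D$ and $r$. Define $\pi:A^1*B^3\to\Gamma$ by $\pi(a_j(w))=\alpha_j(w)$ and $\pi(B^3)=1$. On $A^1$ we have $\pi(e(w))=\rho(w)=1$, and the $e(w)$ generate $E$. So by Lemma~\ref{lem-K}(b), $\pi$ descends to a homomorphism $L\to\Gamma$.

Let $K'\geq L'$ be a second copy of $K\geq L$. In $V=L\times\Gamma$, identify $L$ with $L\times1$ and $L'$ with $\{(l,\pi(l)):l\in L\}$. Put
$$H=K*_LV*_{L'}K'.$$
Killing $\Gamma$ and identifying $K'$ with $K$ retracts $H$ onto $K$, and maps both $L$ and $L'$ isomorphically onto $L$. Hence $L$ and $L'$ are undistorted in $H$. As observed before Lemma~\ref{lem-area}, so are $K$, $K'$ and $V$. Thus $\Gamma$ is undistorted in $H$.

\subsection{A finite presentation}

Consider the following finite set of relations of $H$:
\begin{itemize}
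\item Finite presentations of $K$ and $K'$.
\item The relations $[y,g]=1$ and $y'=y\,\pi(y)$, where $y$ is a generator of $L$, $y'$ is its copy in $L'$, and $g$ is a generator of $\Gamma$.
\item The finitely many further relators used to define cost in $\Gamma$.
\end{itemize}
We measure area with respect to these relations.

Let $\omega(w)$ be the word obtained by writing $e(w)$ in the generators of $A^1$ and then $e(w)^{-1}$ in those of $B^3$, as in \eqref{eq-e}. It has length $O(|w|)$. By Lemma~\ref{lem-K}(a), both $\omega(w)$ and its copy $\omega'(w)$ have area $O(|w|^2)$. The relations of the second kind transform $\omega'(w)$ into $\omega(w)\rho(w)$ in $O(|w|^2)$ steps. Therefore $\rho(w)$ has area $O(|w|^2)$. It follows that a trivial word of $\Gamma$ of length $n$ has area at most $C\phi(Cn)$.

A trivial word of $V$ of length $n$ can be sorted, in $O(n^2)$ steps, into a trivial word of $L$ and a trivial word of $\Gamma$, both of length $O(n)$. The first is trivial in $K$, so it has area $O(n^2)$. Thus all relations of $V$ follow from the finite set above, which is therefore a presentation of $H$. We have also verified condition (A1) of Lemma~\ref{lem-area}.

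\subsection{Dehn function bound}

As segments in the edges of the tree of $H$, take the translates of the outer segments in $L$ and $L'$. Condition (A3) is Lemma~\ref{lem-K}(c). In the vertices of type $K$ and $K'$, condition (A2) is Lemma~\ref{lem-K}(d). It remains to check (A2) in $V$.

Take two segments in $V$ with periods at most $t$ and with $t$-close corresponding ends. Their projections to $L$ are outer segments with the same labels and with $O(t)$-close ends. If both have length $O(t)$, there is nothing to prove. Otherwise, by Lemma~\ref{lem-K}(d), we may remove parts of length $O(t)$ and assume that the projections coincide.

Let $h$ be the common label, and let $h_i$ be its prefix of length $i$. The $\Gamma$-coordinates of the $i$-th points of the two segments are $g\,\pi(h_i)^{\nu}$ and $g'\pi(h_i)^{\nu'}$. Here an exponent is $0$ for a coset of $L$ and $1$ for a coset of $L'$. With $c=g^{-1}g'$, we must show that
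\begin{equation}\label{eq-last}
|u^{-\nu}c\,u^{\nu'}|\lesssim t
\end{equation}
for all $u=\pi(h_i)$. We know this for $u=1$ and for $u=\pi(h)$.

The claim is clear if $\nu=\nu'=0$ or if $h$ is a word over $B^3$. Otherwise $h$ is a word over some $D_{a_j}$, so all the $\pi(h_i)$ lie in one free separated subgroup $U$ of $\Gamma$. Moreover, $h$ is a prefix of a power of a word of length at most $t$. So there is $v\in U$ of length $O(t)$ such that each $\pi(h_i)$ is $O(t)$-close to a power $v^{n_i}$, where $n_i\geq0$ is non-decreasing in $i$. In the Cayley tree of $U$, the point $v^p$ lies within $|v|_U$ of the geodesic $[1,v^q]$ whenever $0\leq p\leq q$. Hence every $\pi(h_i)$ is $O(t)$-close to the geodesic $[1,\pi(h)]$, and it suffices to prove \eqref{eq-last} for $u$ on this geodesic. There are three cases.
\begin{enumerate}
\item If $\nu\neq\nu'$, then \eqref{eq-last} for $u=1$ and $u=\pi(h)$ gives $|\pi(h)|\lesssim t$. So the whole geodesic has length $O(t)$.
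\item If $\nu=\nu'=1$ and $c\notin U$, then $1$ and $\pi(h)$ are $O(t)$-close to $cU\neq U$. As $U$ is separated, again $|\pi(h)|\lesssim t$.
\item If $\nu=\nu'=1$ and $c\in U$, then $|u^{-1}cu|_U$ is the distance by which $c$ moves the point $u$ of the tree. This is a convex function along the geodesic, so it is largest at an end.
\end{enumerate}
This proves (A2). By Lemma~\ref{lem-area}, $\delta_H\preceq\phi$, which completes the proof of Proposition~\ref{prop-two} and of Theorem~\ref{thm-main}. \qed

\section{Proof of Theorem \ref{thm-time}}\label{sec-time}

Let $\mathcal R_1=\mathcal R_2$ be the set of nonempty reduced words that are trivial in $G$. Put $f_1(x)=x+f(\lfloor x\rfloor)$, which is non-decreasing because $f$ is superadditive. Checking that the input is nonempty and reduced takes linear time, so hypothesis (1) of Theorem~\ref{thm-main} holds.

Put $f_2(x)=1$ for $x<1$, and
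$$f_2(x)=\sup_{1\leq y\leq x}\bigl(f_1(y)/y\bigr)^2\qquad(x\geq1).$$
Then $f_2$ is non-decreasing, $f_2\geq1$, and $f_1(x)^2\leq x^2f_2(x)$ for $x\geq1$. A trivial word of length $n$ is freely equal to the empty word or to a single relator of length at most $n$. So hypothesis (2) holds.

Finally, for integers $1\leq j\leq n$, superadditivity gives $f(n)\geq\lfloor n/j\rfloor f(j)\geq\frac{n}{2j}f(j)$. Hence $f_1(y)/y\leq1+2f(n)/n$ for $1\leq y\leq n$, and so
$$n^2f_2(n)\leq\bigl(n+2f(n)\bigr)^2\lesssim n^2+f(n)^2.$$
Theorem~\ref{thm-main} now gives the result. \qed

\end{document}
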